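\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\RC}{\operatorname{RC}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bfseries Jucys-Murphy Elements and Unitary Matrix Integrals\\ in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto and Novak computed the top class coefficients of monomial symmetric
functions in Jucys-Murphy elements, and deduced the first order asymptotics of the
unitary Weingarten function. We extend their formula to all class coefficients,
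determine which of these vanish, and find the exact range in which the top
coefficients dominate. In particular, for a permutation of $n\le N$ points with cycle
lengths $\alpha_1\ge\alpha_2\ge\cdots$, the first order asymptotics on $\U(N)$ hold
if and only if $\sum_i i\alpha_i^3=o(N^2)$. We compute the limit in the critical
window, and solve a problem of Nissim on the range $n=o(N)$. For complete symmetric
functions we prove a sharp inequality extending the central factorial formula to every
cycle type, and we determine every class coefficient of genus $g$ up to a factor
$C^g$, with $C$ an absolute constant.
\end{abstract}

\section{Introduction}

\subsection{Polynomial integrals of growing degree}
Let $N\ge n$. The Haar integral of a monomial of bidegree $(n,n)$ on the unitary group
is a sum of values of the \emph{Weingarten function}
\[
\Wg_N(\pi)=\int_{\U(N)}u_{11}\cdots u_{nn}\,
\overline{u_{1\pi(1)}\cdots u_{n\pi(n)}}\,dU,\qquad \pi\in\S(n);
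\]
see \cite{Collins}. Throughout, $\alpha=(\alpha_1\ge\dots\ge\alpha_l)$ is the cycle
type of $\pi$, fixed points included, and $\alpha_i=0$ for $i>l$. The reduced cycle
type $\mu$ has parts $\alpha_1-1,\dots,\alpha_l-1$, so $|\mu|=n-l$. Define
$R_N(\alpha)$ by
\[
\Wg_N(\pi)=(-1)^{|\mu|}N^{-n-|\mu|}\,R_N(\alpha)\prod_{i=1}^l\Cat_{\alpha_i-1},
\qquad \Cat_k=\frac1{k+1}\binom{2k}k .
\]
The first order asymptotics state that $R_N(\alpha)\to1$ when $\alpha$ is fixed and
$N\to\infty$. For which permutations growing with $N$ does this remain true?

Collins and Matsumoto \cite{CM} showed that $n=o(N^{4/7})$ suffices. Nissim
\cite{Nissim} proved their conjecture that $n=o(N^{2/3})$ suffices, which is optimal
for a full cycle. He also showed that $n=o(N)$ suffices when $|\mu|$ is bounded, and
that
\begin{equation}\label{eq:Nissim}
\log R_N(\alpha)\le 25\,|\mu|\,\frac{n^{5/2}}{N^2}+\log|\mu|+2
\qquad(n\le10^{-4}N^{4/5},\ |\mu|\ge4).
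\end{equation}
He posed the problem of finding such a bound in the whole range $n=o(N)$.

\subsection{The class expansion problem}
Let $J_t=\sum_{s<t}(s\ t)$ be the Jucys-Murphy elements, and put
$\Xi_n=(J_1,\dots,J_n)$. By a theorem of Jucys \cite{Jucys}, $f(\Xi_n)$ is central for
every symmetric function $f$, and acts in the irreducible representation $\lambda$ by
$f(A_\lambda)$, where $A_\lambda$ is the multiset of contents $c(\Box)$ of $\lambda$.
The coefficient of $\pi$ in $f(\Xi_n)$ is therefore
\begin{equation}\label{eq:char}
G_\mu(f,n)=\sum_{\lambda\vdash n}\frac{\chi^\lambda(\pi)}{H_\lambda}f(A_\lambda),
\end{equation}
where $H_\lambda$ is the product of the hook lengths. For the monomial and complete
functions, write $L^\lambda_\mu(n)=G_\mu(m_\lambda,n)$ and $F^k_\mu(n)=G_\mu(h_k,n)$.

A factorization $\pi=(s_1\ t_1)\cdots(s_k\ t_k)$ with $s_i<t_i$ and
$t_1\le\dots\le t_k$ is called \emph{primitive}, or monotone. Its \emph{type} is the
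partition formed by the multiplicities of the $t_i$. Thus $L^\lambda_\mu(n)$ counts
primitive factorizations of type $\lambda$. It vanishes unless $|\lambda|=|\mu|+2g$
for an integer $g\ge0$, which we call the genus. The main theorem of Matsumoto and
Novak \cite{MN} is the case $g=0$:
\begin{equation}\label{eq:MN}
L^\lambda_\mu(n)=
\sum_{\substack{\lambda^{(1)}\cup\dots\cup\lambda^{(l)}=\lambda\\
\lambda^{(i)}\vdash\alpha_i-1}}\ \prod_{i=1}^l\RC(\lambda^{(i)}),
\qquad \RC(\nu)=\frac{m_\nu(1^{|\nu|+1})}{|\nu|+1}.
\end{equation}
It gives $F^{|\mu|}_\mu(n)=\prod_i\Cat_{\alpha_i-1}$, and the first order asymptotics
follow from the expansion \cite{Novak,MN}
\begin{equation}\label{eq:exp}
R_N(\alpha)=\sum_{g\ge0}\frac{\rho_g(\alpha)}{N^{2g}},\qquad
\rho_g(\alpha):=\frac{F^{|\mu|+2g}_\mu(n)}{\prod_i\Cat_{\alpha_i-1}} .
\end{equation}

For $g>0$, Lassalle \cite{Lassalle} and F\'eray \cite{Feray} found recurrences for
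several families of symmetric functions. The class coefficients are now also known as
weighted Hurwitz numbers \cite{GH}. Bychkov, Dunin-Barkowski, Kazarian and Shadrin
\cite{BDKS} expressed their connected generating functions as sums over graphs, and
Hock \cite{Hock} gave related formulas of determinantal type for the classical Hurwitz
numbers. Large genus asymptotics are known when $n$ is fixed (see \cite{ALR}) and when
$\pi$ is a full cycle \cite{BL}. These works do not estimate the coefficients
uniformly in the cycle type.

\subsection{Main results and organization}
Our estimates involve the statistics
\[
\kappa=\sum_{i=1}^l i\,\alpha_i^3,\qquad \sigma_r=\alpha_1+\dots+\alpha_r .
\]
For example, if all cycles have length $a$, then $\kappa$ is of order $an^2$.

In Section \ref{sec:all} we extend \eqref{eq:MN} to every genus, and decide exactly
when $L^\lambda_\mu(n)\ne0$. The formula is a relative of those in \cite{BDKS,Hock}.
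Its advantage is that it is a single integral of a product, which can be estimated for
any number of cycles.

In Section \ref{sec:range} we use it to show that, for a large class of series $\phi$,
formula \eqref{eq:MN} gives the asymptotics of the coefficient of $\pi$ in
$\prod_t\phi(J_t/N)$ \emph{if and only if} $\kappa=o(N^2)$.

In Section \ref{sec:central} we prove a positive recurrence and a sharp inequality for
transitive factorizations. We deduce that, for all $n\ge2$, $\alpha\vdash n$ and
$g\ge1$, with absolute constants,
\[
\rho_g(\alpha)^{1/g}\asymp\frac{\kappa+\sigma_r^3}{g}+\sigma_r^2,
\qquad r=\Big\lceil\frac g{\log(eg)}\Big\rceil .
\]

In Section \ref{sec:Wg} we treat $R_N(\alpha)$ in the whole range $n\le N$. It tends to
$1$, stays bounded, or tends to infinity exactly when $\kappa/N^2$ tends to $0$, stays
bounded, or tends to infinity. We compute the limit in the bounded case. We also
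replace \eqref{eq:Nissim} by $\log R_N(\alpha)\le750(|\mu|+1)n^2/N^2$, which solves
Nissim's problem. When $\kappa/N^2\to\infty$ we obtain bounds, but not an asymptotic
equivalent for each individual $\alpha$. The Appendix contains examples.

The letters $c,C$ denote positive constants which may change from line to line. They
depend only on $\phi$ in Section \ref{sec:range}, and are absolute elsewhere unless
stated otherwise. For $B\subseteq[l]$ we put $\alpha_B=(\alpha_i)_{i\in B}$ and
$n_B=\sum_{i\in B}\alpha_i$.

\section{All class coefficients of $m_\lambda(\Xi_n)$}\label{sec:all}

\subsection{Explicit formula}
For positive integers $a,b$, put
\[
I_a(y)=\Big\{y+j-\frac{a+1}2:1\le j\le a\Big\},\qquad
Z_{a,b}(y)=1+\frac{ab}{y^2-(a+b)^2/4}.
\]

\begin{theorem}\label{thm:int}
Let $Y$ be the alphabet $I_{\alpha_1}(y_1)\sqcup\dots\sqcup I_{\alpha_l}(y_l)$. For
every symmetric function $f$,
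\[
G_\mu(f,n)=\oint\frac{f(Y)}{\prod_{u\in Y}u}\prod_{i<j}Z_{\alpha_i,\alpha_j}(y_i-y_j)
\prod_{i=1}^l\frac{dy_i}{2\pi\ii\,\alpha_i}.
\]
The contours are any circles $|y_i|=r_i$ with $r_1>\alpha_1/2$ and
$r_j-r_i>(\alpha_i+\alpha_j)/2$ for $i<j$.
\end{theorem}

To write this as a finite sum, define refined Catalan numbers of genus $h$ by
\[
\RC_h(\nu;a)=\frac1a\sum_{(e_1,\dots,e_a)}\ \sum_{k_1+\dots+k_a=2h}\
\prod_{j=1}^a\binom{e_j-1}{k_j}\Big(j-\frac{a+1}2\Big)^{k_j}.
\]
Here $k_j\ge0$, and $(e_j)$ runs over the distinct rearrangements of $\nu$ padded with
zeros to length $a$. Thus $\RC_0(\nu;a)=m_\nu(1^a)/a$. Put also
\[
Z^{0,p}_{a,b}=\delta_{p,0},\qquad
Z^{k,p}_{a,b}=ab\Big(\frac{a+b}2\Big)^{2k-2}\binom{p+2k-1}p\quad(k\ge1).
\]

\begin{theorem}\label{thm:mono}
For every partition $\lambda$,
\[
L^\lambda_\mu(n)=\sum\ \prod_{i=1}^l\RC_{h_i}(\lambda^{(i)};\alpha_i)
\prod_{i<j}Z^{k_{ij},p_{ij}}_{\alpha_i,\alpha_j}.
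\]
The sum is over all sequences of partitions with
$\lambda^{(1)}\cup\dots\cup\lambda^{(l)}=\lambda$ and all integers
$h_i,k_{ij},p_{ij}\ge0$ such that
\begin{equation}\label{eq:balance}
|\lambda^{(i)}|=\alpha_i-1+2h_i+\sum_{j<i}(2k_{ji}+p_{ji})-\sum_{j>i}p_{ij}
\qquad(1\le i\le l).
\end{equation}
\end{theorem}

Adding the equations \eqref{eq:balance} gives $\sum h_i+\sum k_{ij}=g$. They then bound
$p_{1j},p_{2j},\dots$ in turn, so the sum is finite. For $g=0$ it is exactly
\eqref{eq:MN}. For $g=1$ all terms are non-negative, because
\begin{equation}\label{eq:RC1}
\RC_1(\nu;a)=\frac{a+1}{24}\,m_\nu(1^a)\Big(\sum_i\nu_i(\nu_i-1)-2\Big)
\qquad(\nu\vdash a+1).
\end{equation}
In general the definition of $\RC_h$ involves signs, so non-vanishing needs its own
argument.

\begin{theorem}\label{thm:support}
We have $L^\lambda_\mu(n)\neq0$ if and only if there are a set partition $P$ of $[l]$
and a decomposition $\lambda=\bigcup_{B\in P}\lambda^B$ such that, for each $B\in P$,
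\[
\ell(\lambda^B)\le n_B-1\qquad\text{and}\qquad
|\lambda^B|-(n_B+|B|-2)\in\{0,2,4,\dots\}.
\]
\end{theorem}

For $g=0$ all blocks must be singletons, and we recover the condition of \cite{MN} that
$\lambda$ refines $\mu$.

\subsection{Proof of Theorems \ref{thm:int} and \ref{thm:mono}}
We add border strips by taking residues. This is dual to the generalized Frobenius
formula of Rattan and \'Sniady \cite{RS}, in which strips are removed. Let
$\zeta(u)=u^2/(u^2-1)$, and let
\[
\mathcal K_\nu(u)=\frac1u\prod_{\Box\in\nu}\zeta(u-c(\Box))
\]
be the Cauchy transform of Kerov's transition measure of $\nu$.

\begin{lemma}\label{lem:strip}
The poles of $\frac1a\prod_{u\in I_a(y)}\mathcal K_\nu(u)$ are simple, and correspond
to the border strips $\lambda/\nu$ of size $a$. At such a pole, $I_a(y)$ is the set of
contents of $\lambda/\nu$, and the residue is
$(-1)^{\operatorname{ht}(\lambda/\nu)}H_\nu/H_\lambda$.
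\end{lemma}

\begin{proof}
Take $m\ge\ell(\nu)+a$, and put $b_i=\nu_i-i$ for $i\le m$. Telescoping along rows gives
$\mathcal K_\nu(u)=(u+m)^{-1}\prod_i(u-b_i)/(u-b_i-1)$. If
$I_a(y)=\{x+1,\dots,x+a\}$, our function is therefore
\[
\frac1{a(x+m+1)\cdots(x+m+a)}\prod_{i=1}^m\frac{x+a-b_i}{x-b_i}.
\]
The numerators with $i>m-a$ cancel the factors $x+m+j$. The residue at $x=b_i$ is
\[
\frac{(b_i+m)!}{(b_i+m+a)!}\prod_{j\ne i}\frac{b_i+a-b_j}{b_i-b_j}.
\]
It vanishes if $b_i+a$ is one of the $b_j$. Otherwise, replacing $b_i$ by $b_i+a$ adds
a border strip with contents $b_i+1,\dots,b_i+a$, whose height is the number of $b_j$
strictly between $b_i$ and $b_i+a$. Every strip arises once in this way
\cite[I.1 and I.3]{Macdonald}. Now use
$1/H_\nu=\prod_{i<j}(b_i-b_j)/\prod_i(b_i+m)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
The permitted radii form a convex set, and the integrand is regular on the
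corresponding tori. We may therefore take $r_j=2jn$. Telescoping gives
\[
Z_{a,b}(y-y')=\prod_{u\in I_a(y)}\prod_{v\in I_b(y')}\zeta(u-v).
\]
Integrate in $y_1,y_2,\dots$ in turn. Suppose that the residues taken so far have
turned the first $k-1$ alphabets into $A_\nu$. As a function of $y_k$, the integrand is
then the function of Lemma \ref{lem:strip} with $a=\alpha_k$, times a function
holomorphic in $|y_k|\le r_k$. So the $k$th integration adds a border strip of size
$\alpha_k$ in all possible ways. The ratios of hook products telescope, and the
Murnaghan-Nakayama rule turns the result into \eqref{eq:char}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono} and of \eqref{eq:RC1}]
We have $m_\lambda(Y)=\sum\prod_im_{\lambda^{(i)}}(I_{\alpha_i}(y_i))$, summed over
$\bigcup_i\lambda^{(i)}=\lambda$. On the contours, for $i<j$,
\[
\frac{m_\nu(I_a(y))}{a\prod_{u\in I_a(y)}u}=\sum_{h\ge0}\RC_h(\nu;a)y^{|\nu|-a-2h},
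\qquad
Z_{a,b}(y_i-y_j)=\sum_{k,p\ge0}Z^{k,p}_{a,b}\,y_i^py_j^{-p-2k}.
\]
Odd terms are absent from the first series because $I_a(-y)=-I_a(y)$. Condition
\eqref{eq:balance} says that $y_i$ has exponent $-1$.

In \eqref{eq:RC1} both sides vanish for $a=1$. For $a\ge2$, put $d_j=e_j-1$ and
$u_j=j-(a+1)/2$, so that $\sum d_j=1$, $\sum u_j=0$ and $\sum u_j^2=a(a^2-1)/12$. The
inner sum defining $\RC_1$ is $\frac12(\sum d_ju_j)^2-\frac12\sum d_ju_j^2$. Its average
over rearrangements is $\frac{a(a+1)}{24}(\sum d_j^2-1)$, and
$\sum d_j^2=\sum\nu_i(\nu_i-1)-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:support}}\label{sub:orbits}
The factors of a primitive factorization of $\pi$ generate a group whose orbits are
unions of cycles of $\pi$. This defines a set partition $P$ of $[l]$. Factors with the
same larger entry belong to the same orbit. Hence the factorization is equivalent to a
choice of one transitive primitive factorization on each orbit, and its type is the
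union of their types $\lambda^B$. The least point of an orbit is never a larger entry,
so $\ell(\lambda^B)\le n_B-1$. The second condition is the Riemann-Hurwitz formula.

For the converse it suffices to treat a single block. So let $\ell(\lambda)\le n-1$ and
$|\lambda|-(n+l-2)\in\{0,2,\dots\}$. We use induction on $|\lambda|$. If $\lambda$ is
empty, then $n=1$ and there is nothing to prove. Otherwise put $a=\lambda_1$.

If $|\lambda|\ge n+l$, then $a\ge2$. Take a factorization whose type has $a-2$ in place
of $a$. Some $t\in\{2,\dots,n\}$ has multiplicity $a-2$ in it, and we insert
$(1\ t)(1\ t)$.

If $|\lambda|=n+l-2$, put $j=\min(a,l)-1$ and $k=a-j$. Multiply $\pi$ on the right by
$j$ transpositions $(s\ n)$ so as to merge $j$ other cycles into the cycle of $n$. The
merged cycle has length greater than $k$. Indeed, if $a\ge l$, it has length $n$, and
$k\le|\lambda|-l+1=n-1$. If $a<l$, then $|\lambda|\ge n$, so $a\ge2$, $j\ge1$ and $k=1$.
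With $k$ further transpositions $(s\ n)$, split off $k$ fixed points from this cycle,
the last being $n$.

Apart from these fixed points, the resulting permutation $\pi'$ has $l'=l-j$ cycles on
$n'=n-k$ points. The partition $\lambda'=(\lambda_2,\lambda_3,\dots)$ has size
$n'+l'-2$. It has at most $n'-1$ parts, since $k=1$ or $l'=1$. By induction and
centrality, $\pi'$ occurs in $m_{\lambda'}(\Xi_{n-1})$. So $\pi$ occurs in
$m_{\lambda'}(\Xi_{n-1})J_n^a$, and hence in $m_\lambda(\Xi_n)$. \qed

\section{The range in which top coefficients dominate}\label{sec:range}

Call $\phi(z)=1+\sum_{k\ge1}\phi_kz^k$ \emph{admissible} if all $\phi_k\ge0$, both
$\phi_1$ and $\phi_2$ are positive, and $z\phi'(z)=\phi(z)$ has a positive solution
$z_0$ inside the disc of convergence. Examples are $(1-z)^{-1}$, $e^z$, and $(1+z)^m$
for integers $m\ge2$. Put $\phi_\lambda=\prod_i\phi_{\lambda_i}$ and
$c_a=\frac1a[z^{a-1}]\phi(z)^a$. For $q>0$ define
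\[
R^\phi(\alpha;q)=
\frac{\sum_\lambda\phi_\lambda L^\lambda_\mu(n)q^{|\lambda|}}
{q^{|\mu|}\prod_ic_{\alpha_i}}\in[1,\infty].
\]
The numerator is the coefficient of $\pi$ in $\prod_t\phi(qJ_t)$. By \eqref{eq:MN}, the
denominator is the contribution of the top class coefficients. For
$\phi(z)=(1-z)^{-1}$ and $q=1/N$ the ratio is $R_N(\alpha)$.

\begin{theorem}\label{thm:range}
Let $\phi$ be admissible and $n\ge3$. Then $R^\phi(\alpha;q)\ge1+c\kappa q^2$ for all
$q>0$, and $R^\phi(\alpha;q)\le1+C\kappa q^2$ whenever $\kappa q^2\le c$. In
particular, along any sequence of pairs $(\alpha,q)$, we have $R^\phi(\alpha;q)\to1$ if
and only if $\kappa q^2\to0$.
\end{theorem}

\subsection{Basic lemmas}

\begin{lemma}\label{lem:kappa}
We have
\[
\alpha_j^3\le\frac{2\kappa}{j^2},\qquad \sigma_r^3\le4r\kappa,\qquad
\frac{n^2}4\le\kappa\le\alpha_1n^2,\qquad \sum_j\sigma_{j-1}\alpha_j^2\le3\kappa .
\]
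\end{lemma}

\begin{proof}
The first inequality holds because $\alpha$ is decreasing. H\"older's inequality gives
$\sigma_r^3\le\kappa(\sum_{i\le r}i^{-1/2})^2$, which proves the second. The third
follows from the second with $r=n$ and from $i\alpha_i\le n$. For the last, sum
$\alpha_i\alpha_j^2\le\frac13(i/j)^{4/3}\alpha_i^3+\frac23(j/i)^{2/3}\alpha_j^3$ over
$i<j$.
\end{proof}

Replacing $\phi(z)$ by $\phi(z_0z)$ and $q$ by $q/z_0$, we assume $z_0=1$. Then
$(\phi_k/\phi(1))_{k\ge0}$ is a probability distribution with mean $1$ and finite
variance, and it charges $0$, $1$ and $2$. The local limit theorem gives
\begin{equation}\label{eq:llt}
[z^{a+d}]\phi(z)^a\asymp\phi(1)^aa^{-1/2}\quad(|d|\le\sqrt a),\qquad
c_a\asymp\phi(1)^aa^{-3/2}.
\end{equation}
Fix $0<\delta<1/4$ such that $\phi$ is holomorphic on $|z|\le1+3\delta$. Put
\[
w_a(z)=\frac1{ac_a}\prod_{u\in I_a(0)}\frac{\phi(z+qu)}{z+qu},\qquad
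f_{ij}=\frac{q^2\alpha_i\alpha_j}{(z_i-z_j)^2-q^2(\alpha_i+\alpha_j)^2/4}.
\]
If $qn\le\delta$, Theorem \ref{thm:int} with $y_i=z_i/q$ gives, by uniform convergence,
\begin{equation}\label{eq:Rint}
R^\phi(\alpha;q)=\oint\prod_{i<j}(1+f_{ij})\prod_iw_{\alpha_i}(z_i)\frac{dz_i}{2\pi\ii}.
\end{equation}
Here we may use any radii $r_i\in[1,1+2\delta]$ with
$r_j-r_i>q(\alpha_i+\alpha_j)/2$ for $i<j$.

\begin{lemma}\label{lem:w}
Let $z=re^{\ii\theta}$ with $1\le r\le1+2\delta$ and $|\theta|\le\pi$. For complex $q$
with $|q|a\le\delta$,
\[
|w_a(z)|\le C\sqrt a\,\exp\big(Ca(r-1)^2-ca\theta^2+C|q|^2a^3\big).
\]
If $|q|^2a^3\le\delta^2$, then $\oint w_a(z)\,dz/2\pi\ii=1+O(|q|^2a^3)$.
\end{lemma}

\begin{proof}
Let $\psi(z)=\phi(z)/(z\phi(1))$, so that $\psi(1)=1$ and $\psi'(1)=0$. Since
$\phi_1>0$, we have $|\psi(z)|\le\psi(r)e^{-c\theta^2}\le\Psi$, where
$\Psi=\exp(C(r-1)^2-c\theta^2)$. For $|u|\le\delta$ we have
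$\psi(z+u)\psi(z-u)=\psi(z)^2+O(|u|^2)$. As $\Psi$ is bounded below, this has modulus at
most $\Psi^2e^{C|u|^2}$. Pairing $u$ with $-u$ in $w_a$ and using \eqref{eq:llt} proves
the first claim. The integral is therefore a bounded, even, holomorphic function on
$|q|\le\delta a^{-3/2}$. It equals $1$ at $q=0$, so the Schwarz lemma gives the second
claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}

\subsubsection{The upper bound}
Say that $i$ has \emph{scale} $d$ if $4^d\le\alpha_i<4^{d+1}$. Let $N_d$ be the number
of indices of scale $d$, and put $x_d=q8^dN_d$. Then $\sum_dx_d^2\le2\kappa q^2$. By
hypothesis and Lemma \ref{lem:kappa}, we may assume that $qn$ and all $x_d$ are small.

Expand $\prod(1+f_{ij})$ in \eqref{eq:Rint} as a sum over graphs on $[l]$. By Lemma
\ref{lem:w}, the isolated vertices of a graph contribute a factor $1+O(\kappa q^2)$.
This settles the empty graph. For any other graph, let $V$ be the set of non-isolated
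vertices, and let $m_d$ be the number of them of scale $d$. We give the $k$th vertex of
scale $d$ in $V$ the radius
\[
1+\delta2^{-d}\Big(1+\frac k{2m_d}\Big).
\]
These radii increase with the index, and $\oint|w_{\alpha_i}||dz_i|\le C$ by Lemma
\ref{lem:w}. Two radii of scale $d$ differ by $\delta2^{-d}|k-k'|/2m_d$. Radii of scales
$d>d'$ differ by at least $\delta2^{-d'}/4$. In both cases the difference is at least
$q(\alpha_i+\alpha_j)$ once $x_d\le\delta/16$, so these contours are permitted.

Put $\eta_d=q8^dm_d\le1$. In the two cases we obtain, respectively,
\[
|f_{ij}|\le\frac{C\eta_d^2}{(k-k')^2},\qquad
|f_{ij}|\le\frac{C\eta_d\eta_{d'}2^{-|d-d'|}}{m_dm_{d'}} .
\]
Thus $|f_{ij}|\le\eta_d\eta_{d'}2^{-|d-d'|/2}b_{ij}$, where $\sum_jb_{ij}\le C$ for each
$i$. The sum of $\prod b_{ij}$ over all graphs on $V$ is
$\prod_{i<j}(1+b_{ij})\le C^{|V|}$.

Call $d$ occupied if $m_d>0$, and let $\gamma_d\le\infty$ be the distance from $d$ to
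the nearest other occupied scale. Every vertex of $V$ lies on an edge. If $m_d=1$, this
edge leads to another scale. There are at most $\prod_d(eN_d/m_d)^{m_d}$ sets $V$ with
given $(m_d)$. Hence the non-empty graphs contribute at most
\begin{equation}\label{eq:scales}
C\sum_{(m_d)\ne0}\ \prod_d(Cx_d)^{m_d}\prod_{d:\,m_d=1}2^{-\gamma_d/4}.
\end{equation}

Link each $d$ with $m_d=1$ to a nearest occupied scale. The occupied scales fall into
chains, and a link $\{d,d'\}$ carries a factor at most $2^{-|d-d'|/4}$. A chain of one
scale has $m_d\ge2$, so such chains have total weight at most $C\sum x_d^2$. By the
Cauchy-Schwarz inequality, chains of $k\ge2$ scales have total weight at most
$C^k(\max x_d)^{k-2}\sum x_d^2$. Summing over non-empty sets of chains, we find that
\eqref{eq:scales} is at most $C(\exp(C\sum x_d^2)-1)\le C\kappa q^2$.

\subsubsection{The lower bound}
The series $R^\phi(\alpha;q)$ has non-negative coefficients. By Theorem \ref{thm:mono},
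the coefficient of $q^2$ is
\[
\sum_i\frac1{c_{\alpha_i}}\sum_{\nu\vdash\alpha_i+1}\phi_\nu\RC_1(\nu;\alpha_i)
+\sum_{i<j}\frac1{c_{\alpha_i}c_{\alpha_j}}\sum_{d\ge1}d\,
\big([z^{\alpha_i-d}]\phi^{\alpha_i}\big)\big([z^{\alpha_j+d}]\phi^{\alpha_j}\big).
\]
By \eqref{eq:llt}, the terms with $d\le\sqrt{\alpha_j}$ contribute at least
$c\alpha_i\alpha_j^2\ge c\alpha_j^3$ for each pair $i<j$. By \eqref{eq:RC1}, the term of
the first sum with $\alpha_i=a$ is
\[
\frac{a+1}{24c_a}\Big(a[z^{a-1}]\phi''\phi^{a-1}-2[z^{a+1}]\phi^a\Big)\ge ca^3-Ca^2,
\]
where we used $\phi''(0)>0$. This term is always non-negative. It is positive for
$a\ge3$, because of $\nu=(2,2,1^{a-3})$, and is therefore at least $ca^3$ for $a\ge3$.
For $n\ge3$ the total is at least $c\kappa$. \qed

\section{Arbitrary classes and central factorial numbers}\label{sec:central}

Let $M_g(\alpha)$ be the number of transitive primitive factorizations of $\pi$ into
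$n+l-2+2g$ transpositions, and put $M(\alpha)=\sum_gM_g(\alpha)t^g$. Up to
normalization these are the monotone Hurwitz numbers of Goulden, Guay-Paquet and Novak,
who proved \cite{GGN} that
\begin{equation}\label{eq:GGN}
M_0(\alpha)=\frac{(2n+l-3)!}{(2n)!}\prod_{i=1}^l\alpha_i\binom{2\alpha_i}{\alpha_i}.
\end{equation}
The decomposition into orbits of Section \ref{sub:orbits} gives
\begin{equation}\label{eq:cluster}
\sum_{g\ge0}\rho_g(\alpha)t^g
=\sum_Pt^{\rk P}\prod_{B\in P}\frac{M(\alpha_B)}{\prod_{i\in B}\Cat_{\alpha_i-1}},
\end{equation}
where $P$ runs over the set partitions of $[l]$ and $\rk P=l-|P|$. The central factorial
numbers $T$ have the generating function
\[
E_n(t)=\prod_{j=1}^{n-1}\frac1{1-j^2t}=\sum_{g\ge0}T(n-1+g,n-1)t^g .
\]
We write $\preceq$ for coefficientwise inequality of power series.

\subsection{A recurrence and a sharp inequality}

\begin{theorem}\label{thm:rec}
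Let $n\ge2$. Write $\alpha=(k,\beta)$, where $k$ is any one part and
$\beta=(\beta_i)_{i\in J}$ lists the others. Then
\begin{multline*}
n(n-1)\big(1-(n-1)^2t\big)M(k,\beta)=2(n-1)(2n-3)M(k-1,\beta)\\
+\sum_{\emptyset\ne S\subseteq J}2ab(2a-1)(a+2b-2)\,M(\beta_S)M(k,\beta_{J\setminus S}),
\end{multline*}
where $a=\sum_{i\in S}\beta_i$, $b=n-a$, $M(0,\beta)=0$ and $M(1)=1$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
For every $\alpha\vdash n$ and every $g\ge0$,
\[
M_g(\alpha)\le M_0(\alpha)\,T(n-1+g,n-1).
\]
Equality holds for $\alpha=(n)$ and $\alpha=(n-1,1)$.
\end{corollary}

\begin{proof}
We show $M(\alpha)\preceq M_0(\alpha)E_n$ by induction on $n$. The coefficients on the
right side of the recurrence are positive, and $E_aE_b\preceq E_{n-1}$. So the right
side is $\preceq E_{n-1}$ times its constant term, which is $n(n-1)M_0(\alpha)$. Now
divide by $1-(n-1)^2t$. In the two cases named, take $k=n$ and $k=1$ respectively;
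every step is then an equality.
\end{proof}

The equality for $\alpha=(n)$ is the central factorial formula of \cite{MN}, and that
case of the recurrence appears in \cite{CD}. A quadratic recurrence of similar shape for
classical Hurwitz numbers of type $(1^n)$ is given in \cite{DYZ}. Our proof combines two
classical devices: the Bessel determinant form of the Br\'ezin-Gross-Witten integral,
and the third order equation behind the Lenard recursion for the KdV hierarchy.

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $s_\lambda$ and $p_k$ be the Schur functions and power sums, and put
\[
\tau=\sum_\lambda\frac{z^{2|\lambda|}s_\lambda}
{H_\lambda\prod_{\Box\in\lambda}(N+c(\Box))},\qquad
\mathcal F=\log\tau=\sum_{n\ge1}\mathcal F_nz^{2n},\qquad
\partial_k=k\frac\partial{\partial p_k}.
\]
The coefficients are rational in $N$. By \eqref{eq:char}, the value of
$\partial_{\alpha_1}\cdots\partial_{\alpha_l}\tau$ at $p=0$ is $z^{2n}$ times the
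coefficient of $\pi$ in $\prod_t(N+J_t)^{-1}$. Comparison with \eqref{eq:cluster} gives
\begin{equation}\label{eq:cum}
\partial_{\alpha_1}\cdots\partial_{\alpha_l}\mathcal F_n
=(-1)^{n-l}N^{2-2n-l}M(\alpha)\big|_{t=N^{-2}} .
\end{equation}

Specialize to variables $x_1,\dots,x_m$ with $m>n$. Take $N$ irrational, and put
$v=N-m$. Primes denote derivatives in $z$. The series
\[
\varphi_j=\sum_{k\ge0}\frac{x_j^k\,z^{2k+v+1/2}}{k!\,\Gamma(v+k+1)}
\quad\text{satisfies}\quad
\varphi_j''=(V_0+4x_j)\varphi_j,\qquad V_0=\frac{v^2-1/4}{z^2}.
\]
Let $W_j$ be the Wronskian of $\varphi_1,\dots,\varphi_j$, and put
$V_j=V_0-2(\log W_j)''$. Expand $W_m$ by the Cauchy-Binet formula, with exponents
$k_i=\lambda_i+m-i$. The Wronskian of the powers of $z$ contributes
$\prod_{i<j}(k_i-k_j)=\prod_ik_i!/H_\lambda$, and $\prod_i\Gamma(v+k_i+1)$ is a constant
times $\prod_\Box(N+c(\Box))$. Hence
\[
W_m=\mathrm{const}\cdot\prod_{i<j}(x_i-x_j)\cdot z^{(N^2-v^2)/2}\,\tau,
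\qquad V_m=\frac{N^2-1/4}{z^2}-2\mathcal F''.
\]

Crum's identity \cite{Crum} states that $\psi=W_m/W_{m-1}$ satisfies
$\psi''=(V_{m-1}+4x_m)\psi$. For $w=\psi'/\psi$ this gives
\[
w'+w^2=V_{m-1}+4x_m,\qquad w^2-w'=V_m+4x_m .
\]
Let $Q=\partial w/\partial x_m$. Since $W_{m-1}$ does not involve $x_m$, we have
$Q=\sum_kx_m^{k-1}\partial_k\mathcal F'$, and the first equation gives $Q'+2wQ=4$. Apply
$(\frac d{dz}-2w)\frac d{dz}$ and use the second equation. The result is
\[
Q'''=4(V_m+4x_m)Q'+2V_m'Q .
\]
As $x_m,p_1,\dots,p_n$ are algebraically independent, we may extract the coefficient of
$x_m^{k-1}z^{2n-4}$. After division by $-16$, and with $\partial_0=0$, it reads
\begin{multline*}
n(n-1)\big(N^2-(n-1)^2\big)\partial_k\mathcal F_n
=-2(n-1)(2n-3)\partial_{k-1}\mathcal F_{n-1}\\
+\sum_{a+b=n}2ab(2a-1)(a+2b-2)\,\mathcal F_a\,\partial_k\mathcal F_b .
\end{multline*}
This is an identity of rational functions of $N$. Apply $\prod_{i\in J}\partial_{\beta_i}$
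and use \eqref{eq:cum}.
\end{proof}

\subsection{The size of every class coefficient of $h_k(\Xi_n)$}

\begin{theorem}\label{thm:order}
Let $n\ge2$, $\alpha\vdash n$ and $g\ge1$. Put $r=\lceil g/\log(eg)\rceil$ and
$A=\kappa+\sigma_r^3+g\sigma_r^2$. Then, with absolute constants $c$ and $C$,
\[
\Big(\frac{cA}g\Big)^g\le\frac{F^{|\mu|+2g}_\mu(n)}{\prod_i\Cat_{\alpha_i-1}}
\le\Big(\frac{CA}g\Big)^g .
\]
\end{theorem}

For comparison, the upper bound proved in \cite{Nissim} is $(Cn^3)^g$.

\subsubsection{Basic lemmas}
Put
\[
\omega(B)=\frac{M_0(\alpha_B)}{\prod_{i\in B}\Cat_{\alpha_i-1}},\qquad
\omega(P)=\prod_{B\in P}\omega(B),\qquad \Omega(t)=\sum_P\omega(P)t^{\rk P}.
\]
By \eqref{eq:cluster} and Corollary \ref{cor:sharp},
\begin{equation}\label{eq:sandwich}
\Omega(t)\preceq\sum_g\rho_g(\alpha)t^g
\preceq\sum_P\omega(P)t^{\rk P}\prod_{B\in P}E_{n_B}(t).
\end{equation}
Singletons have $\omega(B)=1$. Since $a\binom{2a}a=2a(2a-1)\Cat_{a-1}$, formula
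\eqref{eq:GGN} gives, for $|B|=m$,
\begin{equation}\label{eq:omega}
n_B^{m-3}\prod_{i\in B}\alpha_i^2\le\omega(B)\le12^{m-1}n_B^{m-3}\prod_{i\in B}\alpha_i^2 .
\end{equation}
For a pair $i<j$ it gives
\begin{equation}\label{eq:pair}
\omega_{ij}=\frac{2\alpha_i\alpha_j(2\alpha_i-1)(2\alpha_j-1)}{\alpha_i+\alpha_j}
\ge\alpha_j^3 .
\end{equation}
The function $\log E_m$ is convex, and
$\log E_m(m^{-2})\le-m\int_0^1\log(1-u^2)\,du\le m$. Hence
\begin{equation}\label{eq:E}
E_m(t)\le e^{m^3t}\qquad(0\le t\le m^{-2}).
\end{equation}

\begin{lemma}\label{lem:Omega}
$\Omega(t)\preceq\prod_j(1+33\,\sigma_{j-1}\alpha_j^2\,t)\preceq e^{100\kappa t}$.
\end{lemma}

\begin{proof}
Let $B=\{i_1<\dots<i_m\}$. We have $\alpha_{i_1}+\dots+\alpha_{i_k}\ge kn_B/m$,
$\alpha_{i_1}\le n_B$ and $m!/m^m\ge e^{1-m}$. So \eqref{eq:omega} gives
\[
\omega(B)\le\prod_{k=2}^m12e\,(\alpha_{i_1}+\dots+\alpha_{i_{k-1}})\,\alpha_{i_k}^2 .
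\]
The right side is the sum over increasing trees on $B$, where an edge $i<j$ has weight
$12e\,\alpha_i\alpha_j^2$. Summing over $P$ gives all increasing forests on $[l]$. In
such a forest each $j$ independently has no parent or one parent $i<j$. This proves the
first inequality, and Lemma \ref{lem:kappa} gives the second.
\end{proof}

\begin{lemma}\label{lem:lower}
For $n\ge2$ and $h\ge1$, we have $M_h(\alpha)\ge c^{\,l+h}M_0(\alpha)\,(n^2+n^3/h)^h$.
\end{lemma}

\begin{proof}
Keep one term of the recurrence: the first if $k\ge2$, and the term $S=J$ if $k=1$. With
$\Theta=\Cat_{n-1}/\big(\Cat_{n-2}(1-(n-1)^2t)\big)$, we get
\[
M(k,\beta)\succeq\Theta M(k-1,\beta),\qquad M(1,\beta)\succeq(n-1)\Theta M(\beta).
\]
Round each $\alpha_i/2$ up or down so as to obtain $\alpha'$ of size
$n'=\lceil n/2\rceil$, with $l'$ non-zero parts. Iterating these inequalities gives
\[
\frac{M(\alpha)}{\Cat_{n-1}}\succeq\Big(\frac n2\Big)^{l-l'}
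\frac{M_0(\alpha')}{\Cat_{n'-1}}\prod_{j=n'}^{n-1}\frac1{1-j^2t}.
\]
By \eqref{eq:GGN} and Stirling's formula,
$M_0(\alpha)/\Cat_{n-1}=e^{O(l)}n^{l-3/2}\prod_i\alpha_i^{1/2}$, and likewise for
$\alpha'$. So the factor before the product is at least $c^lM_0(\alpha)/\Cat_{n-1}$. The
coefficient of $t^h$ in the product is at least
$\binom{\lfloor n/2\rfloor+h-1}h(n/2)^{2h}\ge c^h(n^2+n^3/h)^h$.
\end{proof}

\subsubsection{The lower bound}
Since $M(a)=\Cat_{a-1}E_a$, equations \eqref{eq:cluster} and \eqref{eq:pair} give
\begin{equation}\label{eq:rho1}
\rho_1(\alpha)=\sum_i\frac{\alpha_i(\alpha_i-1)(2\alpha_i-1)}6+\sum_{i<j}\omega_{ij}
\ge\frac\kappa8\qquad(n\ge2).
\end{equation}
This settles $g=1$, where $A\le3\kappa$. Now let $g\ge2$, so that $2\le r\le g$.

Let $B=\{i\le r:\alpha_i\ge\sigma_r/2r\}$ and $m=|B|$. Then $n_B\ge\sigma_r/2$ and
$n_B\ge2$. As $r\log(2r)\le Cg$, inequality \eqref{eq:omega} gives
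$\omega(B)\ge(2r)^{-2m}n_B^{3m-3}\ge c^gn_B^{3m-3}$. Keep in \eqref{eq:cluster} only the
partition into $B$ and singletons, and apply Lemma \ref{lem:lower} with $h=g-m+1$. This
gives
\begin{equation}\label{eq:low1}
\rho_g(\alpha)\ge c^g(\sigma_r^2+\sigma_r^3/g)^g .
\end{equation}

It remains to show $\rho_g(\alpha)\ge(c\kappa/g)^g$. Put $v_j=j\alpha_j^3$. We have
$\sum_{j\le8g}v_j\le\sigma_r^3+64g^2(\sigma_r/r)^3\le C\sigma_r^3$. By \eqref{eq:low1} we
may therefore assume $\sum_{j>8g}v_j\ge\kappa/2$. Choose a set $J$ of $g$ indices greater
than $8g$. Match each $j\in J$ in turn with a new index $i<j$ outside $J$; there are at
least $j/2$ choices. This produces distinct partitions of rank $g$. By Lemma
\ref{lem:kappa}, $v_j\le\kappa/4g$ for $j>8g$. So \eqref{eq:sandwich} and
\eqref{eq:pair} give
\[
\rho_g(\alpha)\ge2^{-g}\sum_J\prod_{j\in J}v_j
\ge\frac{2^{-g}}{g!}\Big(\frac\kappa2-g\cdot\frac\kappa{4g}\Big)^g
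\ge\Big(\frac\kappa{8g}\Big)^g .
\]

\subsubsection{The upper bound}
Put $t=g/A$. In \eqref{eq:sandwich} only partitions with $\rk P\le g$ contribute to
$\rho_g$, and their non-singleton blocks cover at most $2g$ indices. Call a block
\emph{large} if $|B|>2g^{3/4}$. There are at most $g^{1/4}$ large blocks. Let $m=m(P)$ be
their total size. The other non-singleton blocks satisfy
$\sum|B|^3\le8g^{5/2}\le Cr^3$. From $n_B\le n_{B\cap[r]}+|B|\sigma_r/r$ we obtain
\[
\sum_{B\in P}n_B^3\le\kappa+C\sigma_r^3(1+m/r)^3,\qquad
\max_{B\in P}n_B\le C\sigma_r(1+m/r).
\]
For $\theta=C(1+m/r)^3\ge1$, inequality \eqref{eq:E} therefore gives
$\prod_BE_{n_B}(t/\theta)\le e^g$. So the coefficient of degree $g-\rk P$ in
$\prod_BE_{n_B}$ is at most $e^g\theta^gt^{\rk P-g}$. Moreover
$\theta^g\le C^g(1+m/100r)^{3g}\le C^g(eg)^{0.03m}$. Hence
\begin{equation}\label{eq:up}
\rho_g(\alpha)\,t^g\le C^g\sum_{\rk P\le g}\omega(P)\,t^{\rk P}(eg)^{0.03\,m(P)}.
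\end{equation}

The blocks which are not large contribute to this sum a factor at most
$\Omega(t)\le e^{100g}$. For the large blocks, put $u_i=t^{1/3}\alpha_i$. Then
$u_i^3\le2g/i^2$ by Lemma \ref{lem:kappa}, and $t^{1/3}n_B\le Y:=Cg^{1/3}\log(eg)$. A large
block has at least three elements, so \eqref{eq:omega} gives
$\omega(B)t^{|B|-1}\le\prod_{i\in B}12Yu_i^2$. Each index lies in no large block, or in
one of at most $g^{1/4}$ of them. So the large blocks contribute a factor at most
\[
\prod_i\big(1+12g^{1/4}(eg)^{0.03}Yu_i^2\big)
\le\prod_{i\ge1}\big(1+C(g/i)^{4/3}\big)
\le\exp\Big(g\int_0^\infty\log(1+Cx^{-4/3})\,dx\Big).
\]
Here we used $\frac14+0.03+\frac13+\frac23<\frac43$. The integral is finite, so the
right side of \eqref{eq:up} is at most $C^g$. This completes the proof of Theorem
\ref{thm:order}. \qed

\section{Unitary matrix integrals in the whole range $n\le N$}\label{sec:Wg}

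\subsection{Uniform bounds}

\begin{theorem}\label{thm:Wg}
Let $2\le n\le N$ and $\alpha\vdash n$, and put $K=\kappa/N^2$. Then
\begin{align*}
\text{\rm(a)}\quad&1+K/8\le R_N(\alpha)\le\exp\big(K+100Ke^{8K}\big),\\
\text{\rm(b)}\quad&\log R_N(\alpha)\le750\,(|\mu|+1)\,n^2/N^2,\\
\text{\rm(c)}\quad&R_N(\alpha)\le e^{6n^{3/2}/N}\,E_n(N^{-2}).
\end{align*}
\end{theorem}

Part (a) gives the three regimes described in the introduction. Part (b) shows that
$\log R_N(\alpha)=o(|\mu|+1)$ whenever $n=o(N)$. For a full cycle,
$\log R_N=\log E_n(N^{-2})\asymp n^3/N^2$, so (b) is sharp up to the constant. Part (c)
shows that $\max_\alpha\log R_N(\alpha)\sim\log E_n(N^{-2})$ whenever $n^3/N^2\to\infty$.

\begin{proof}
Put $t=N^{-2}$. The lower bound is \eqref{eq:rho1}. Let $R^{(k)}(\alpha)$ be the
contribution of the partitions of rank $k$ to \eqref{eq:cluster}. Their non-singleton
blocks cover at most $2k$ indices, so $\sum_Bn_B^3\le\kappa+\sigma_{2k}^3$. By Corollary
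\ref{cor:sharp}, \eqref{eq:E}, and Lemmas \ref{lem:Omega} and \ref{lem:kappa},
\begin{equation}\label{eq:rank}
R^{(k)}(\alpha)\le\frac{(100K)^k}{k!}\,e^{K+t\sigma_{2k}^3}
\le\frac{(100K)^k}{k!}\,e^{K+8kK}.
\end{equation}
Summing over $k$ proves (a).

For (b), use instead $\sigma_{2k}^3\le n^2(|\mu|+2k)$ and $tn^2\le1$. This gives
$\log R_N(\alpha)\le|\mu|n^2t+(1+100e^2)K$, and $K\le(|\mu|+1)n^2t$ by Lemma
\ref{lem:kappa}.

For (c), note that $\prod_BE_{n_B}\preceq E_n$. Since $1+x^2\le e^x$ for $x\ge0$, Lemma
\ref{lem:Omega} gives $\Omega(t)\le\prod_j(1+33tn\alpha_j^2)\le\exp(n\sqrt{33tn})$.
\end{proof}

\noindent\emph{Remark.} The double exponential in (a) cannot be avoided. Take
$\alpha=(a^l)$, and let $g\asymp l\log l$ be least with $r\ge l$. Theorem
\ref{thm:order} gives $R_N(\alpha)\ge(cK/\log l)^g$. For large $K$, choose $l$ with
$\log l$ close to $cK/3$, and then $a$ so large that $N\approx\sqrt{\kappa/K}$ exceeds
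$n$. Then $R_N(\alpha)\ge2^l$.

\subsection{The critical window}
For $s_1\ge\dots\ge s_L>0$, put $\xi_j=2js_1+\ii\eta_j$ and
\[
\mathcal A(s_1,\dots,s_L)=\int_{\mathbb R^L}
\prod_{i<j}\Big(1+\frac{s_is_j}{(\xi_i-\xi_j)^2-(s_i+s_j)^2/4}\Big)
\prod_j\sqrt{\frac{4s_j}\pi}\,e^{4s_j\xi_j^2+s_j^3/3}\,d\eta_j ,
\]
with $\mathcal A(\emptyset)=1$. Integrals of this kind are familiar from the Airy point
process; compare \cite{BG}.

\begin{theorem}\label{thm:critical}
Let $N\to\infty$, and let $\alpha$ vary with $N$, with $2\le n\le N$. Suppose that
$\alpha_i/N^{2/3}\to s_i$ for each $i$, and that $\rho_1(\alpha)/N^2\to\rho<\infty$.
Discard the $s_i$ which are zero. Then
\[
R_N(\alpha)\to e^\gamma\mathcal A(s_1,s_2,\dots),\qquad
\gamma=\rho-\sum_i\frac{s_i^3}3-\sum_{i<j}\frac{8s_i^2s_j^2}{s_i+s_j}.
\]
If infinitely many $s_i$ remain, $\mathcal A(s_1,s_2,\dots)$ denotes
$\lim_L\mathcal A(s_1,\dots,s_L)$, and this limit exists.
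\end{theorem}

By \eqref{eq:rho1}, every sequence along which $R_N(\alpha)$ is bounded has a subsequence
of this kind. For example, $N^n\Wg_N(\mathrm{id})\sim e^{n^2/2N^2}$ uniformly for
$n\le N$.

\begin{proof}
Put $t=N^{-2}$ and $u_i=\alpha_i/N^{2/3}$. Constants may depend on the sequence. By
\eqref{eq:rho1}, $K$ is bounded. Hence $u_i\le Ci^{-2/3}$, and we may pass to the limit
termwise in $\sum u_i^2$ and $\sum u_i^3$. Fix $L$ with $L=0$ or $s_L>0$, and put
\[
\bar\alpha=(\alpha_1,\dots,\alpha_L),\qquad
\Gamma=t\sum_{L<i<j}\omega_{ij},\qquad
\epsilon_L=\sum_{j>L}s_j^2(1+s_1+\dots+s_{j-1}).
\]
By Lemma \ref{lem:kappa} and Fatou's lemma, $\epsilon_L$ is the tail of a convergent
series, so it can be made arbitrarily small. Write $X\approx X'$ if
$\limsup_N|X-X'|$ is bounded by a quantity which tends to zero with $\epsilon_L$. From
\eqref{eq:rho1} and $t\omega_{ij}\le8u_iu_j^2$ we get $\Gamma\approx\gamma$.

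We claim that $R_N(\alpha)\approx R_N(\bar\alpha)e^\Gamma$. The bound \eqref{eq:rank} is
summable in $k$, uniformly in $N$ and $L$, for both $\alpha$ and $\bar\alpha$. So it
suffices to show, for each fixed $k$, that
\begin{equation}\label{eq:conv}
R^{(k)}(\alpha)\approx\sum_{p=0}^kR^{(k-p)}(\bar\alpha)\,\Gamma^p/p!.
\end{equation}
Call a block \emph{bad} if it contains an index greater than $L$, and is neither a
singleton nor a pair of such indices. By \eqref{eq:omega}, the sum of
$\omega(B)t^{|B|-1}$ over bad blocks with $|B|\le k+1$ is at most
$C_k(1+u_1+\dots+u_L)\sum_{j>L}u_j^2\approx0$. Since $\Omega(t)$ and
$\prod_BE_{n_B}(t)$ are bounded in rank $k$, partitions with a bad block may be ignored.

Each remaining partition consists of a partition of $[L]$ and a partial matching of the
other indices. The blocks outside $[L]$ satisfy
$t\sum n_B^3\le4\sum_{j>L}u_j^3\approx0$. By Corollary \ref{cor:sharp} and \eqref{eq:E},
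we may replace $M$ by $M_0$ on these blocks. Also
$\max_i\sum_{j>L,\,j\ne i}t\omega_{ij}\le8u_1\sum_{j>L}u_j^2\approx0$, so the matchings
with $p$ edges have total weight $\approx\Gamma^p/p!$. This proves \eqref{eq:conv}.

Finally, apply \eqref{eq:Rint} to $\bar\alpha$, with $\phi(z)=(1-z/2)^{-1}$ and $q=2/N$.
Put $z_j=(1+4js_1N^{-1/3})\exp(2\ii\eta_jN^{-1/3})$, so that
$N^{1/3}(z_j-1)\to2\xi_j$. Here $\phi(z)/z=2/(1-(z-1)^2)$ and
$2^a/(ac_a)\sim2\sqrt{\pi a}$. It follows that the integrand in the variables $\eta_j$
converges pointwise to that of $\mathcal A(s_1,\dots,s_L)$. The $f_{ij}$ are bounded, and
Lemma \ref{lem:w} supplies a Gaussian majorant. So
$R_N(\bar\alpha)\to\mathcal A(s_1,\dots,s_L)$, and
$R_N(\alpha)\approx e^\gamma\mathcal A(s_1,\dots,s_L)$. Letting $\epsilon_L\to0$ proves
both the existence of the limit and the theorem.
\end{proof}

\section{Appendix: Examples}
Let $\pi$ be a transposition, so that $\alpha=(2,1^{n-2})$. In genus one, the terms of
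Theorem \ref{thm:mono} come from the $2$-cycle, from the $2$-cycle paired with a fixed
point, and from two fixed points. In this order they give
\[
L^{(3)}_{(1)}(n)=1+2(n-2)+0,\qquad
L^{(2,1)}_{(1)}(n)=0+2(n-2)+\binom{n-2}2,
\]
in agreement with the tables of \cite{MN}. Theorem \ref{thm:rec} gives
\[
M(1,1)=E_2,\quad M(2,1)=4E_3,\quad M(1,1,1)=8E_3,\quad M(3,1)=15E_4,
\]
\[
M(2,2)=\frac{10}{(1-t)(1-4t)(1-9t)}+\frac8{(1-t)^2(1-9t)}\preceq18E_4 .
\]

\end{document}
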